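\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{High-Precision Forster Transforms of Tall Datasets\\ in Strongly Polynomial, Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

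\begin{abstract}
A Forster transform is a linear map after which the normalized points of a dataset are isotropic. Diakonikolas, Tzamos and Kane showed that for $n$ points in $\R^d$ an $\eps$-approximate transform can be computed with $\poly(n,d,1/\eps)$ arithmetic operations. Dadush and Ramachandran improved this to $O(n^3\log(n/\eps))$ iterations, each of which processes the whole dataset. We give a randomized strongly polynomial algorithm that, for any fixed $\delta>0$, uses
\[
O\big(nd^{1+\delta}L+d^{O(1)}L^4\big)
\]
operations in expectation, where $L=\lceil\log(2/\eps)/\log n\rceil$. It returns either a transform or a subspace certifying that no exact transform exists, and it makes no conditioning assumption. When $n$ exceeds a large fixed power of $d$ and $\eps$ is inverse polynomial in $n$, the cost is $O(nd^{1+\delta})$, within a factor $d^\delta$ of the size of the input. A variant replaces the first term by $nd^{2+\delta}\log(2L)$.
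\end{abstract}

\section{Introduction}

\subsection{Forster Transforms and Their Computation}

Forster transforms turn an arbitrary dataset into a well-spread one while preserving its linear structure. They appear in functional analysis~\cite{Bar98}, communication complexity~\cite{For02}, robust statistics~\cite{HM13} and learning theory~\cite{DTK23}. We allow the points to carry weights.

\begin{definition}[Approximate Forster Transform]\label{def:forster}
Let $X=(x_1,\dots,x_n)$ be nonzero points in $\R^d$. A \emph{weight vector} is a vector $c\in\R^n_{\ge0}$ with $\sum_ic_i=d$. For invertible $A$, write $f_A(x)=Ax/\|Ax\|_2$. We call $A$ an \emph{$\eps$-approximate Forster transform} of $(X,c)$ if
\[
\Big\|\sum_{i=1}^n c_i\,f_A(x_i)f_A(x_i)^\top-I\Big\|_2\le\eps .
\]
A subspace $W$ is \emph{heavy} if $c(W):=\sum_{x_i\in W}c_i>\dim W$.
\end{definition}

The \emph{uniform} weights $c_i=d/n$ give the usual notion, as in~\cite{DTK23}. General weights give the frame scaling problem.

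\paragraph{Existence}
A heavy subspace rules out an exact transform. If there is no heavy subspace, then $\eps$-approximate transforms exist for every $\eps>0$~\cite{Bar98}. The computational task is to produce one of these two objects.

\paragraph{Efficient Computability}
The early algorithms~\cite{HM13,AKS20} minimize a convex function, and their operation counts depend on the bit complexity or conditioning of $X$. The main theorem of Diakonikolas, Tzamos and Kane~\cite{DTK23} removes this dependence, at a cost of $\poly(n,d,1/\eps)$ operations. Dadush and Ramachandran~\cite{DR24} gave a deterministic algorithm for general weights with $O(n^3\log(n/\eps))$ iterations. Its total cost grows like $n^4$, and it is the best published strongly polynomial bound that we know of.

Jambulapati, Li and Tian~\cite{JLT25} obtained a bound that is almost linear in $n$, namely $nd^{\omega-1}\log K\cdot(n\log K/\eps)^{o(1)}$ for uniform weights. Here $\omega$ is the matrix multiplication exponent and $K$ is the aspect ratio of an exact solution, which cannot be bounded in terms of $n$ and $d$. Their variant with polylogarithmic dependence on $1/\eps$ costs $n^2d^{\omega-2}\log K$, up to logarithmic factors.

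\paragraph{Forster Transforms in Linear Time?}
For low accuracy, one can work with a random sample. This does not help at high accuracy, where a single point can change the answer. We therefore ask:
\begin{center}
\emph{Can a Forster transform be computed to high precision, on every input,\\ in strongly polynomial time that is linear in the number of points?}
\end{center}
We show that it can, up to an additive term that does not depend on $n$.

\subsection{Our Results}

We assume $n\ge d\ge2$, since the other cases are trivial, and we set
\[
L=\big\lceil\log(2/\eps)/\log n\big\rceil .
\]
Thus $L=O(1)$ whenever $\eps\ge n^{-O(1)}$.

\begin{theorem}[Forster Transforms in Almost-Linear Time]\label{thm:main}
For every $\delta>0$ there are a constant $C$ and a randomized algorithm with the following guarantee. Given $n$ nonzero points in $\R^d$, a positive weight vector and $\eps\in(0,1)$, the algorithm returns an $\eps$-approximate Forster transform or a heavy subspace. The output is always correct, and the expected number of arithmetic operations is
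\[
O\big(nd^{1+\delta}L+d^{C}L^4\big).
\]
On rational inputs of bit complexity $b$, all numbers computed, including the entries of the transform, are rationals of bit complexity $\poly(n,b,\log(1/\eps))$.
\end{theorem}

The factor $d^{1+\delta}$ comes from rectangular matrix multiplication. With schoolbook multiplication it becomes $d^2\log d$. For very small $\eps$, we can trade a factor of $d$ for an exponentially better dependence on $L$ in the leading term.

\begin{theorem}[Quadratic Convergence]\label{thm:quad}
For uniform weights, Theorem~\ref{thm:main} also holds with the bound $O\big(nd^{2+\delta}\log(2L)+d^CL^4\big)$.
\end{theorem}

Since inverse polynomial accuracy costs only a constant factor, we also obtain an exact algorithm for the subspace detection problem of~\cite{HM13}.

\begin{corollary}\label{cor:exact}
With $O(nd^{1+\delta}+d^C)$ expected operations, one can find a subspace $W$ containing more than $(n/d)\dim W$ of the points, or correctly report that there is none.
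\end{corollary}

\begin{remark}[Optimality]
For $\eps\le1/(2n)$, any algorithm must read $\Omega(nd)$ entries of the input. Indeed, let $d\mid n$ and take $n/d$ copies of each basis vector $e_a$. A valid output $A$ has $|\ip{f_A(e_a)}{f_A(e_b)}|\le\eps$ for $a\ne b$. Now replace one copy of $e_a$ by $e_a+te_b$. The data is still a union of bases, so no subspace is heavy. As $t\to\infty$, the matrix of Definition~\ref{def:forster} moves by $(d/n)\sqrt{1-\eps^2}>2\eps$ or more, so $A$ becomes invalid. Hence each zero entry must be read with constant probability. For $n\ge d^C$ and $n^{-O(1)}\le\eps\le 1/(2n)$, Theorem~\ref{thm:main} is therefore optimal up to the factor $d^\delta$.
\end{remark}

\begin{remark}[Scope]
The constant $C$ is large and we have not optimized it. Our bounds improve on earlier work when $n$ is at least a large fixed power of $d$. For smaller $n$ they give no improvement over~\cite{DR24}.
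\end{remark}

\subsection{Our Techniques}

The algorithm works in rounds. Given a transform with error $\gamma$, it replaces the dataset by a small reweighted subset, which we call a \emph{summary}, and solves that instance with the algorithm of~\cite{DR24}. This must reduce the error on the full dataset to $\gamma/n^{\Omega(1)}$. There are two difficulties. The size of the summary cannot depend on $\gamma$. Moreover, the new transform may be arbitrarily far from the old one, so a Taylor expansion around the current position is of no use.

\paragraph{Good Transforms Move Little Mass}
A positive definite map pushes the squared coordinates of every unit vector towards its larger eigenvalues. Since all points move in the same direction, their movements cannot cancel. Consequently, if the error is at most $\gamma$ both before and after the map, the total displacement is $O(d^2\gamma)$, whatever the condition number. We call such maps \emph{tame}. A continuity argument shows that a summary needs to be accurate only on tame maps.

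\paragraph{Classes and Sensitivities}
We split the points into $O(d\log d)$ classes, according to their overlaps with random anchor points. Every tame map then stretches almost all points of a class by almost the same factor. Within a class, the normalization in $f_A$ is thus nearly constant, and the deviation is controlled by a truncated quadratic form. Using leverage scores, we bound the deviation of each point by a number $F_i$ that is valid for all tame maps at once. The weighted sum of these numbers is proportional to $\gamma$.

\paragraph{Sampling with Exact Moments}
We subsample within each class so that second moments are preserved \emph{exactly}. This cancels the main term of the sampling error. What remains is bounded pointwise by $F_i$, and so it is proportional to $\gamma$ as well. Preserving fourth moments cancels one more term and gives quadratic convergence.

\subsection{Related Work}

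We use the algorithm of~\cite{DR24}, which builds on~\cite{LSW00}, as a black box on small instances. The monotone transfer of mass under scaling is central to both~\cite{DTK23} and~\cite{DR24}. Our overall plan resembles Clarkson's reduction of linear programs with many constraints to small ones~\cite{Cla95}. Sampling followed by~\cite{DR24} is used in~\cite{DD26} to compute approximate centerpoints, where low accuracy is enough.

Sensitivity sampling is due to Langberg and Schulman~\cite{LS10}. Our sensitivity estimates adapt the uniform sampling argument of~\cite{CLM15}; see~\cite{CW15} for related ideas for robust losses. The moment-preserving subsampling of Lemma~\ref{lem:recombine} combines fast Carath\'eodory recombination~\cite{LL12,MJF19} with the unbiased steps of the cube method~\cite{DT04}. Recombination has also been used to speed up gradient descent~\cite{COA20}. What is new here is the structure of tame maps, and the resulting summary whose error scales with the current error.

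\subsection{Organization}
Section~\ref{sec:prelim} collects tools. Section~\ref{sec:transfer} shows how a summary reduces the error, and Section~\ref{sec:summary} constructs summaries. Section~\ref{sec:factor} extracts a rational transform. Section~\ref{sec:full} proves the main results, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model}
We count arithmetic operations, comparisons and fair coin flips. The algorithm of~\cite{DR24} also uses a rounding step to control bit complexity. We need rounding only inside our calls to it. A coin of any computed bias can be simulated with $O(1)$ expected operations, by comparing binary expansions.

\paragraph{Notation}
Norms are Euclidean or spectral. For symmetric $B$, the matrix $|B|$ is obtained by taking absolute values of the eigenvalues. For a weight vector $w$ and positive definite $Y$, let
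\[
M_w(Y)=\sum_iw_i\,\frac{Y^{1/2}x_ix_i^\top Y^{1/2}}{x_i^\top Yx_i},\qquad \err_w(Y)=\|M_w(Y)-I\| .
\]
A matrix $A$ is an $\eps$-approximate Forster transform exactly when $\err_c(A^\top A)\le\eps$. We work with $Y$ until Section~\ref{sec:factor}.

We set $R=\lceil n^\alpha\rceil+1$, where $\alpha>0$ is a small absolute constant chosen in Section~\ref{sec:full}. Constant factors may depend on $\alpha$ and $\delta$, so $\log n=O(R)$. Exponents in $d^{O(1)}$ may depend on $\delta$, while exponents in $R^{O(1)}$ depend on neither $\alpha$ nor $\delta$.

\paragraph{Tools from Prior Work}
Lotti and Romani~\cite{LR83} proved that for every $\delta>0$ there is an integer $p$ such that the product of a $k\times k^p$ and a $k^p\times k$ matrix costs $O(k^{p+1+\delta})$ operations. By the symmetry of bilinear algorithms, the same holds for a $k\times k$ times a $k\times k^p$ matrix. Cutting a set of vectors into blocks of size $k^p$ gives the following.

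\begin{fact}\label{fact:mm}
Given $N$ vectors $u_i\in\R^k$, scalars $a_i$ and a $k\times k$ matrix $B$, one can compute all the vectors $Bu_i$ and the matrix $\sum_ia_iu_iu_i^\top$ with $O(Nk^{1+\delta})+k^{O(1)}$ operations.
\end{fact}

\begin{theorem}[\cite{DR24}]\label{thm:DR}
Let $u_1,\dots,u_N$ span $\R^d$, let $w$ be a positive weight vector, and let $\zeta\in(0,1)$. A deterministic algorithm with $(Nd)^{O(1)}\log(2/\zeta)$ operations returns one of the following:
\begin{enumerate}
\item a set $T$ with $\sum_{j\in T}w_j>\dim\mathrm{span}\{u_j:j\in T\}$;
\item a vector $z>0$ such that, for $Y=(\sum_jz_ju_ju_j^\top)^{-1}$ and $\tau_j=z_ju_j^\top Yu_j$, we have $\|\tau-w\|_2\le\zeta$.
\end{enumerate}
All numbers have bit complexity polynomial in the input size and $\log(1/\zeta)$.
\end{theorem}

In the second case $M_\tau(Y)=I$. Hence $\err_{w'}(Y)\le\|\tau-w'\|_1$ for every $w'$.

\begin{fact}[Matrix Chernoff~\cite{Tro12}]\label{fact:chernoff}
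Let $y_1,\dots,y_s$ be independent random unit vectors in $\R^d$ with $\sum_j\E[y_jy_j^\top]\succeq\mu I$. Then $\sum_jy_jy_j^\top\succeq(\mu/2)I$ except with probability $de^{-\mu/8}$.
\end{fact}

\begin{fact}[Sign Patterns~\cite{War68,PR93}]\label{fact:signs}
Any $N$ real polynomials of degree at most $4$ in $k$ variables realize at most $(32eN)^k$ sign patterns in $\{-,0,+\}^N$.
\end{fact}

\begin{lemma}[Unbiased Recombination]\label{lem:recombine}
Let $G\subseteq[n]$ carry positive weights $c_i$ and features $a_i\in\R^D$, and suppose that some linear functional equals $1$ on every $a_i$. A randomized procedure returns weights $c_i'\ge0$, at most $2RD$ of them nonzero, such that
\[
\E[c_i']=c_i\quad\text{for all }i,\qquad\text{and always}\qquad\sum_{i\in G}c_i'a_i=\sum_{i\in G}c_ia_i .
\]
It has $O(1)$ stages. Each stage computes weighted feature sums over $2RD$ disjoint subsets of $G$ and uses $O(|G|)+(RD)^{O(1)}$ further operations. The bit complexity stays polynomial.
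\end{lemma}

\begin{proof}
While $N>2RD$ weights are nonzero, we run the following stage. Split these indices into $2RD$ nonempty chunks of size at most $N/(RD)$. Let $S_j$ be the weighted feature sum of chunk $j$, and start with multipliers $t_j=1$.

As long as more than $D$ multipliers are positive, find $z\ne0$ supported on them with $\sum_jz_jS_j=0$. The given functional is positive on each $S_j$, so $z$ has entries of both signs. Thus $\{t+\lambda z\ge0:\lambda\in\R\}$ is a bounded segment. Move $t$ to a random endpoint, with the probabilities that keep its mean equal to $t$. This preserves $\sum_jt_jS_j$ and sets another multiplier to zero. At the end of the stage, multiply the weights in chunk $j$ by $t_j$.

At most $N/R$ nonzero weights remain, so there are at most $\log_Rn+1=O(1)$ stages. For the bit complexity, clear denominators and take the entries of $z$ to be minors of the matrix $(S_j)$. Each move then adds a fixed polynomial amount to the size of $t$, written over a common denominator. So a stage increases the bit complexity at most polynomially, and so do $O(1)$ stages.
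\end{proof}

\section{Reducing the Error with a Summary}\label{sec:transfer}

Fix $Y_0\succ0$ and $\gamma\in(0,d]$ with $\err_c(Y_0)\le\gamma$, and let $v_i=Y_0^{1/2}x_i/\|Y_0^{1/2}x_i\|$. Replacing $x_i$ by $v_i$, each $Y$ by $Y_0^{-1/2}YY_0^{-1/2}$, and each subspace $W$ by $Y_0^{1/2}W$ changes neither $\err_w(Y)$ nor $w(W)$, for any $w$. We carry out the analysis in these coordinates. So the points are unit vectors $v_i$, and $\|M_c(I)-I\|\le\gamma$. The algorithm never computes $Y_0^{1/2}$; see Section~\ref{sec:full}.

For $Y\succ0$, define the \emph{stretch} and the \emph{displacement} of point $i$ by
\[
Z_i=v_i^\top Yv_i,\qquad \sigma_i=v_i^\top\,|Y/Z_i-I|\,v_i .
\]

\begin{definition}[Tame Matrices and Summaries]
A matrix $Y\succ0$ is \emph{tame} if $\sum_ic_i\sigma_i\le\Gamma:=4d^2\gamma$. A weight vector $c'$ is a \emph{$\xi$-summary} if $M_{c'}(I)=M_c(I)$ and $\|M_{c'}(Y)-M_c(Y)\|\le\xi$ for every tame $Y$.
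\end{definition}

The main result of this section is the following.

\begin{proposition}\label{prop:solve}
Let $1/\xi$ be an integer with $10d^3\xi\le\gamma$, and let $c'$ be a weight vector with $N$ nonzero entries. There is a deterministic procedure $\textsc{Solve}(c',\xi)$ that uses $(Nd)^{O(1)}\log(1/\xi)$ operations. If $c'$ is a $\xi$-summary, it returns a heavy subspace for $c$ or a matrix $Y$ with $\err_c(Y)\le10d^3\xi$. Its output has bit complexity $\poly(N,d,b,\log(1/\xi))$, regardless of the bit complexity of $c'$.
\end{proposition}

We first show that both kinds of output transfer from the summary to the full dataset.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $c'$ be a $\xi$-summary with $\xi\le\gamma$.
\begin{enumerate}
\item If $\err_{c'}(Y)\le\gamma$, then $\err_c(Y)\le\err_{c'}(Y)+\xi$.
\item If $W$ is a nonzero proper subspace with $c'(W)\ge\dim W$, then $c(W)\ge c'(W)-d\xi$.
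\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\succ0$ have distinct eigenvalues $\lambda_1>\dots>\lambda_h$, with spectral projections $P_1,\dots,P_h$. Put $H=\sum_{k<h}(P_1+\dots+P_k)$. Then $H\succeq0$ and $\tr H\le d^2/2$. For $t\in[0,1]$, let
\[
\Psi_w(t)=\tr\big(H\,(M_w(Y^t)-M_w(I))\big).
\]
We claim that
\begin{equation}\label{eq:claim}
\Psi_{c'}(1)\le d^2\gamma\quad\Longrightarrow\quad Y\text{ is tame}.
\end{equation}
Write $p_{ia}=\|P_av_i\|^2$ and $p_{ia}(t)=\lambda_a^tp_{ia}/\sum_{a'}\lambda_{a'}^tp_{ia'}$. Then
\[
\Psi_w(t)=\sum_iw_i\sum_{k<h}\varphi_{ik}(t),\qquad\text{where }\ \varphi_{ik}(t)=\sum_{a\le k}\big(p_{ia}(t)-p_{ia}\big).
\]
Each $\varphi_{ik}$ is continuous and vanishes at $t=0$. It is also nondecreasing, as one sees by dividing the numerator and denominator of $\sum_{a\le k}p_{ia}(t)$ by $\lambda_k^t$.

The displacement of point $i$ under $Y^t$ equals $\sum_a|p_{ia}(t)-p_{ia}|$. The differences $p_{ia}(t)-p_{ia}$ sum to zero, and they are nonnegative up to some index $k$ and nonpositive after it. So the displacement equals $2\varphi_{ik}(t)$ for this $k$, where $\varphi_{ih}=0$. It follows that $Y^t$ is tame whenever $\Psi_c(t)\le2d^2\gamma$.

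Suppose that $\Psi_{c'}(1)\le d^2\gamma$ but $Y$ is not tame. Then $\Psi_c(1)>2d^2\gamma$, so $\Psi_c(t)=2d^2\gamma$ for some $t\in(0,1)$. This $Y^t$ is tame, and the summary property gives
\[
2d^2\gamma=\Psi_c(t)\le\Psi_{c'}(t)+\xi\,\tr H\le\Psi_{c'}(1)+d^2\gamma/2\le\tfrac32d^2\gamma .
\]
This contradiction proves \eqref{eq:claim}.

For part 1, we have $\Psi_{c'}(1)\le\tr H\cdot\|M_{c'}(Y)-M_c(I)\|\le d^2\gamma$. Hence $Y$ is tame and the bound follows.

For part 2, let $\Pi$ be the orthogonal projection onto $W$, and take $Y=\Pi+\lambda(I-\Pi)$ with $\lambda>1$. Then $H=I-\Pi$. For every $w$, the quantity $\tr(\Pi M_w(Y))$ is at least $w(W)$ and tends to $w(W)$ as $\lambda\to\infty$. Since all matrices $M_{c'}(\cdot)$ have trace $d$,
\[
\Psi_{c'}(1)=\tr(\Pi M_c(I))-\tr(\Pi M_{c'}(Y))\le(1+\gamma)\dim W-c'(W)\le d\gamma .
\]
So $Y$ is tame, and $|\tr(\Pi M_{c'}(Y))-\tr(\Pi M_c(Y))|\le d\xi$. Now let $\lambda\to\infty$.
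\end{proof}

A summary may have a barely heavy subspace even when the dataset has none. We deal with this by adding a few light points in general position.

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
The procedure works with the original points $x_i$. Let $\beta=3d^2\xi\le3/10$. Using bisection, round each $(1-\beta)c_i'$ down to a multiple of $\beta/(2N)$, and discard the points whose weight becomes zero. The total weight removed is $d\beta'$, where $\beta\le\beta'\le\beta(1+\frac1{2d})$. Spread this weight equally over the $d+1$ auxiliary vectors $e_1,\dots,e_d,e_1+\dots+e_d$, and call the resulting weights $w$. Apply Theorem~\ref{thm:DR} with $\zeta=\beta/(N+d+1)$. This instance consists of input points and short weights, which gives the bounds on cost and bit complexity.

Suppose that the call returns $Y$. Extending $c'$ by zeros,
\[
\err_{c'}(Y)\le\|\tau-w\|_1+\|w-c'\|_1\le\beta+2d\beta'\le3d\beta=9d^3\xi .
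\]
By Lemma~\ref{lem:transfer}, $\err_c(Y)\le10d^3\xi$.

Otherwise the call returns a set whose span $W$ satisfies $w(W)>k:=\dim W$, and so $1\le k<d$. Any $d$ auxiliary vectors are independent, so $W$ contains at most $k$ of them. Each has weight $d\beta'/(d+1)\le\beta(1-\frac1{2d+2})$. Therefore
\[
k<(1-\beta)\,c'(W)+k\beta\Big(1-\frac1{2d+2}\Big).
\]
This gives $c'(W)>k+\beta/(3d)=k+d\xi$. By Lemma~\ref{lem:transfer}, $c(W)>k$, and we return $W$.
\end{proof}

\section{Constructing Sparse Summaries}\label{sec:summary}

\subsection{Algorithm Pseudocode}

We keep the coordinates of Section~\ref{sec:transfer}. Let $r=O(1)$ be the least integer with $R^r\ge20n$, and set
\begin{gather*}
s=16d\lceil\log_2(20d)\rceil,\qquad\kappa=2^{15}sd^6,\qquad\theta=R\kappa\gamma,\qquad \eta=\frac1{1200\,rsd^4\kappa R^2},\\
m=4\eta^{-2}\big((d^2+d+s)\lceil\log_2(300n/\eta)\rceil+6\big).
\end{gather*}
Note that $m=d^{O(1)}R^{O(1)}$ does not depend on $\gamma$. For $K\succeq0$, let $\ell(v,K)$ be the least $\ell\ge 0$ with $vv^\top\preceq\ell K$. This equals $v^\top K^+v$ if $v$ is in the range of $K$, and $\infty$ otherwise.

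\begin{algorithm}[ht]
\caption{\textsc{Summarize}}\label{alg:sum}
\begin{algorithmic}[1]
\If{$\gamma>1/2$} put all points in one class and set $F_i\gets1$ for all $i$.
\Else
\State Draw $s$ independent \emph{anchors}, each equal to $v_i$ with probability $c_i/d$.\label{l:anchor}
\State Put each $i$ in the \emph{class} of an anchor $y$ that maximizes $\ip{v_i}{y}^2$.\label{l:class}
\For{$r$ independent trials}
\State Select each $i$ independently with probability $\pi_i=\min(1,c_i/\theta)$.
\State For each class $S$, set $K_S\gets\sum_{i\in S\text{ selected}}w_iv_iv_i^\top$, where $w_i=\max(1,c_i/\theta)$.
\State For each class $S$ and each $i\in S$, set $\ell_i\gets\min(1,\ell(v_i,K_S))$.
\EndFor
\State Let $F_i$ be the largest of the $r$ values of $\ell_i$.
\EndIf
\State Set $\Phi\gets\sum_ic_iF_i$. Split each class into two \emph{blocks}, where $F_i<1$ and where $F_i=1$.
\State Make each $i$ with $c_iF_i>\Phi/m$ a singleton \emph{group}. Cut the rest of each block greedily into groups, closing a group once $\sum c_iF_i$ over it reaches $\Phi/m$.
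\State Apply Lemma~\ref{lem:recombine} independently to each group, with features $(v_iv_i^\top,F_i)$.\label{l:rec}
\State \Return the resulting weights $c'$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:summary}
Algorithm~\ref{alg:sum} returns a weight vector with at most $d^{O(1)}R^{O(1)}$ nonzero entries. With probability at least $3/4$, it is a $\xi$-summary for $\xi=\gamma/(10d^3R)$.
\end{proposition}

We analyze the classes, the numbers $F_i$ and the recombination step in turn.

\subsection{Points in a Class Stretch Together}

\begin{lemma}\label{lem:class}
Let $\gamma\le1/2$. With probability at least $9/10$, the classes have the following property. For every tame $Y$ there are numbers $\mu_S>0$ such that
\begin{equation}\label{eq:coherent}
\sum_S\sum_{i\in S}c_i\min\big(1,\ v_i^\top\,|Y/\mu_S-I|\,v_i\big)\le\kappa\gamma .
\end{equation}
\end{lemma}

\begin{proof}
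We first identify two good events, neither of which depends on $Y$.

An anchor $y$ satisfies $\E[yy^\top]=M_c(I)/d\succeq I/(2d)$. By Fact~\ref{fact:chernoff}, with probability at least $19/20$ the anchors satisfy $\sum yy^\top\succeq\frac{s}{4d}I$. In that case every point has squared overlap at least $1/(4d)$ with its own anchor.

Next, view $u_i=v_iv_i^\top$ as a vector in $\R^{d^2}$, and let $\Lambda_i=\ell(u_i,\sum_kc_ku_ku_k^\top)$. Then $\sum_ic_i\Lambda_i\le d^2$, so a random anchor has expected $\Lambda$-value at most $d$. By Markov's inequality, with probability at least $19/20$ all anchors have $\Lambda$-value at most $20sd$. In that case, every anchor $y$ and matrix $B$ satisfy
\[
(y^\top By)^2\le20sd\sum_kc_k(v_k^\top Bv_k)^2 .
\]
Assume both events. Taking $B=v_iv_j^\top$ for $i,j$ in the class of $y$, we obtain
\begin{equation}\label{eq:twostep}
\sum_kc_k\ip{v_i}{v_k}^2\ip{v_k}{v_j}^2\ge\frac1{320sd^3}.
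\end{equation}

Now fix a tame $Y=\sum_a\lambda_aP_a$. For $x,x'>0$ let $\rho(x,x')=|x-x'|/\max(x,x')$. This equals $1-e^{-|\ln x-\ln x'|}$, so it is a metric, and so is $\sqrt\rho$. Also $\rho(\lambda,Z)\le|\lambda/Z-1|$, whence $\sum_a\|P_av_i\|^2\rho(\lambda_a,Z_i)\le\sigma_i$. By Cauchy--Schwarz, any two points satisfy
\[
|\ip{v_i}{v_k}|\sqrt{\rho(Z_i,Z_k)}\le\sum_a\|P_av_i\|\,\|P_av_k\|\Big(\sqrt{\rho(Z_i,\lambda_a)}+\sqrt{\rho(\lambda_a,Z_k)}\Big)\le\sqrt{\sigma_i}+\sqrt{\sigma_k}.
\]
Squaring and using the triangle inequality for $\rho$, we get
\[
\rho(Z_i,Z_j)\ip{v_i}{v_k}^2\ip{v_k}{v_j}^2\le2\sigma_i+2\sigma_j+4\sigma_k .
\]
In each nonempty class $S$, choose $j$ with the least $\sigma_j$ and set $\mu_S=Z_j$. Multiply the last inequality by $c_k$, sum over $k$, and apply \eqref{eq:twostep}. For every $i\in S$ this gives
\begin{equation}\label{eq:rho}
\rho(Z_i,\mu_S)\le1280sd^3(d\sigma_i+\Gamma).
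\end{equation}

Finally, let $q_i=v_i^\top|Y/\mu_S-I|v_i$. The triangle inequality gives $q_i\le(Z_i/\mu_S)\sigma_i+|Z_i/\mu_S-1|$. If $\rho(Z_i,\mu_S)\le1/2$, the right side is at most $2\sigma_i+2\rho(Z_i,\mu_S)$. Otherwise $2\rho(Z_i,\mu_S)>1$. In both cases $\min(1,q_i)\le2\sigma_i+2\rho(Z_i,\mu_S)$. By \eqref{eq:rho},
\[
\sum_ic_i\min(1,q_i)\le2\Gamma+5120sd^4\Gamma\le\kappa\gamma .\qedhere
\]
\end{proof}

\subsection{Bounding the Sensitivities}

For a class $S$, let $\mathcal Q_S$ be the set of all $Q\succeq0$ with $\sum_{i\in S}c_i\min(1,v_i^\top Qv_i)\le\kappa\gamma$.

\begin{lemma}\label{lem:sens}
Let $\gamma\le1/2$ and fix the classes. With probability at least $9/10$, both of the following hold:
\begin{enumerate}
\item $\min(1,v_i^\top Qv_i)\le F_i$ for every class $S$, every $i\in S$ and every $Q\in\mathcal Q_S$;
\item $\Phi\le40rsd\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
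Consider one trial and one class $S$. Note that $\pi_iw_i=c_i/\theta$ and $w_i\ge1$.

Fix $Q\in\mathcal Q_S$. The sum of $w_j\min(1,v_j^\top Qv_j)$ over the selected $j\in S$ has expectation at most $\kappa\gamma/\theta=1/R$. So with probability at least $1-1/R$ it is less than $1$. In that case no term is truncated, and the sum equals $\tr(QK_S)$. Then $v_i^\top Qv_i\le\ell(v_i,K_S)$, and so $\min(1,v_i^\top Qv_i)\le\ell_i$, for all $i\in S$.

Let $F_i^*=\sup_{Q\in\mathcal Q_S}\min(1,v_i^\top Qv_i)$. For each $t<F_i^*$, apply the preceding paragraph to a fixed $Q$ whose value exceeds $t$. This shows $\Pr[\ell_i\le t]\le1/R$. Letting $t\uparrow F_i^*$ gives $\Pr[\ell_i<F_i^*]\le1/R$. By independence of the trials and a union bound over $i$, part 1 fails with probability at most $nR^{-r}\le1/20$.

For part 2, let $K^{(i)}$ be $K_S$ without the term of $i$. Put $a_i=w_i\ell(v_i,K^{(i)})$ and $b_i=a_i/(1+a_i)$, with $b_i=1$ if $a_i=\infty$. The value $b_i$ is independent of whether $i$ is selected. If $i$ is selected, then $b_i=w_iv_i^\top K_S^+v_i$ by the Sherman--Morrison formula. These leverage scores sum to the rank of $K_S$, so $\sum_{i\in S}\pi_i\E[b_i]\le d$.

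If $\pi_i<1$, then $w_i=1$ and $\ell_i\le\min(1,a_i)\le2b_i$. If $\pi_i=1$, then $w_i\ell_i\le b_i$. In both cases $c_i\ell_i\le2\theta\pi_ib_i$. Summing over classes and trials gives $\E[\Phi]\le2rsd\theta$. By Markov's inequality, part 2 fails with probability at most $1/20$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:summary}}

Write $\Phi_G=\sum_{i\in G}c_iF_i$ for a group $G$. Every group has $\Phi_G\ge\Phi/m$, with at most one exception per block. So there are at most $m+2s$ groups, and Lemma~\ref{lem:recombine} gives the bound on the support. Within each group, $c'$ and $c$ have the same second moment matrix and the same weighted sum of $F_i$. In particular $M_{c'}(I)=M_c(I)$, and taking traces shows that $c'$ is a weight vector.

If $\gamma\le1/2$, we condition on the events of Lemmas~\ref{lem:class} and~\ref{lem:sens}, which together have probability at least $4/5$. If $\gamma>1/2$, then $\Phi=d$. In both cases $\Phi\le40rsd\theta$, and therefore $3\eta\Phi\le\xi$. The only randomness left is that of Line~\ref{l:rec}.

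\paragraph{Cancelling the Main Term}
Let $Y$ be tame, let $e$ be a unit vector, and put $z=Y^{1/2}e$. For $i$ in class $S$, define
\[
\nu_i=\begin{cases}1/\mu_S&\text{if }F_i<1,\\0&\text{if }F_i=1,\end{cases}
\qquad\qquad g_i=(1-\nu_iZ_i)\,\frac{\ip z{v_i}^2}{Z_i},
\]
with $\mu_S$ from Lemma~\ref{lem:class}. We claim that $|g_i|\le F_i$. Cauchy--Schwarz gives $\ip z{v_i}^2\le Z_i$, which settles the case $F_i=1$. If $F_i<1$, note that $Q=|Y/\mu_S-I|$ lies in $\mathcal Q_S$ by \eqref{eq:coherent}. Lemma~\ref{lem:sens} then gives $|1-Z_i/\mu_S|\le v_i^\top Qv_i\le F_i$.

The number $\nu_i$ is constant on each group, and second moments are preserved on each group. Hence $\sum_i(c_i'-c_i)\nu_i\ip z{v_i}^2=0$, and
\begin{equation}\label{eq:cancel}
e^\top\big(M_{c'}(Y)-M_c(Y)\big)e=\sum_i(c_i'-c_i)\frac{\ip z{v_i}^2}{Z_i}=\sum_i(c_i'-c_i)g_i .
\end{equation}

\paragraph{Uniform Concentration}
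Let $\mathcal G$ be the set of all vectors $g$ obtained in this way. It does not depend on the randomness of Line~\ref{l:rec}. For $i\in[n]$ and integers $|j|\le1/\eta$, the sign of $g_i-j\eta F_i$ is the sign of
\[
(1-\nu_iZ_i)\ip z{v_i}^2-j\eta F_iZ_i .
\]
These are at most $3n/\eta$ polynomials of degree at most $4$ in the entries of $Y$, the entries of $z$, and the numbers $1/\mu_S$. There are at most $k=d^2+d+s$ variables. By Fact~\ref{fact:signs}, at most $(300n/\eta)^k$ sign patterns occur. Choose one $\tilde g\in\mathcal G$ for each pattern that occurs in $\mathcal G$. Every $g\in\mathcal G$ then has a representative with $|g_i-\tilde g_i|\le\eta F_i$ for all $i$, and
\begin{equation}\label{eq:net}
\Big|\sum_i(c_i'-c_i)(g_i-\tilde g_i)\Big|\le\eta\sum_i(c_i'+c_i)F_i=2\eta\Phi .
\end{equation}

Fix a representative $\tilde g$. The random variables $\sum_{i\in G}c_i'\tilde g_i$ are independent across groups. Each has mean $\sum_{i\in G}c_i\tilde g_i$ and lies in $[-\Phi_G,\Phi_G]$. Singleton groups are left unchanged. All other groups have $\Phi_G\le2\Phi/m$, so the sum of their $\Phi_G^2$ is at most $2\Phi^2/m$. Hoeffding's inequality gives
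\[
\Pr\Big[\Big|\sum_i(c_i'-c_i)\tilde g_i\Big|>\eta\Phi\Big]\le2e^{-\eta^2m/4}.
\]
By the choice of $m$, with probability at least $19/20$ this event occurs for no representative. Then \eqref{eq:cancel} and \eqref{eq:net} give $\|M_{c'}(Y)-M_c(Y)\|\le3\eta\Phi\le\xi$ for every tame $Y$. The total failure probability is at most $1/5+1/20=1/4$.\qed

\subsection{Summaries with Quadratic Error}

For uniform weights and small $\gamma$, no individual point can deviate much from its class. A simpler construction then does better.

\begin{proposition}\label{prop:quad}
Let $c$ be uniform and let $n\kappa\gamma<1$. Form classes as in Lines~\ref{l:anchor}--\ref{l:class}, and apply Lemma~\ref{lem:recombine} to each class with features $v_i^{\otimes4}$. The result has $O(sRd^4)$ nonzero entries. With probability at least $9/10$, it is a $\xi$-summary for $\xi=d(n\kappa\gamma)^2$.
\end{proposition}

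\begin{proof}
Since the $v_i$ are unit vectors, both $1$ and $v_iv_i^\top$ are linear functions of $v_i^{\otimes4}$. So Lemma~\ref{lem:recombine} applies, and second and fourth moments are preserved on each class.

Assume the event of Lemma~\ref{lem:class}, and let $Y$ be tame. Each term in \eqref{eq:coherent} is at most $\kappa\gamma$, and $c_i\ge1/n$. Hence $|1-Z_i/\mu_S|\le n\kappa\gamma$ for all $i\in S$. Substitute the identity
\[
\frac1{Z_i}=\frac{2\mu_S-Z_i}{\mu_S^2}+\frac{(1-Z_i/\mu_S)^2}{Z_i}
\]
into the definition of $M_w(Y)$. The contribution of the first summand depends only on the second and fourth moments of the classes, so it is the same for $w=c$ and $w=c'$. For either weight vector, the contribution of the second summand lies between $0$ and $d(n\kappa\gamma)^2I$.
\end{proof}

\section{Extracting a Rational Transform}\label{sec:factor}

It remains to pass from $Y$ to $A$. We cannot simply approximate $Y^{1/2}$, because the cost of approximating a square root by arithmetic operations grows with the magnitude of the number. The following lemma needs square roots only of numbers in $[0,1]$.

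\begin{lemma}\label{lem:factor}
Given $Y$ with $\err_c(Y)\le\eps/2$, one can compute an $\eps$-approximate Forster transform with $O(nd^{1+\delta})+d^{O(1)}\log(2/\eps)$ operations and polynomial bit complexity.
\end{lemma}

\begin{proof}
By Gaussian elimination, write $Y=B^\top\mathrm{diag}(\Delta)B$ with $B$ invertible and $\Delta>0$, and compute the vectors $y_i=Bx_i$. Let $\omega_a^*=\sqrt{\Delta_a}$. For each $i$, let $a(i)$ be an index maximizing $\Delta_ay_{ia}^2$. For $a\ne a'$, put
\[
h_{aa'}=\max_{i:\,a(i)=a}|y_{ia'}/y_{ia}|,\qquad t_{aa'}=h_{aa'}\,\omega^*_{a'}/\omega^*_a\in[0,1],
\]
where an empty maximum is $0$. We can compute $t_{aa'}^2$. So bisection finds an interval $[t^-_{aa'},t^+_{aa'}]\subseteq[0,1]$ of length at most $\zeta=\eps/(2d^2)$ that contains $t_{aa'}$.

For the pairs with $h_{aa'}>0$, consider the constraints
\[
t^-_{aa'}\,\omega_a\le h_{aa'}\,\omega_{a'}\le t^+_{aa'}\,\omega_a
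\]
on a positive vector $\omega$. Each nontrivial constraint bounds one variable by a positive multiple of another. The system has the solution $\omega^*$, so the product of the multipliers around any cycle is at least $1$. Hence the Bellman--Ford algorithm, run with products in place of sums and started from the all-ones vector, finds a positive solution $\omega$. We return $A=\mathrm{diag}(\omega)B$.

Let $A^*=\mathrm{diag}(\omega^*)B$, so that $A^{*\top}A^*=Y$. Fix $i$ and let $a=a(i)$. The vectors $Ax_i/(\omega_ay_{ia})$ and $A^*x_i/(\omega_a^*y_{ia})$ both have $a$-th coordinate $1$. In any other coordinate $a'$, they differ by at most $h_{aa'}|\omega_{a'}/\omega_a-\omega^*_{a'}/\omega^*_a|\le\zeta$. So the sine of the angle between them is at most $\zeta\sqrt d$. This sine equals $\|f_A(x_i)f_A(x_i)^\top-f_{A^*}(x_i)f_{A^*}(x_i)^\top\|$. Summing with the weights $c_i$, the error of $A$ exceeds that of $A^*$ by at most $\zeta d^{3/2}\le\eps/2$.
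\end{proof}

\section{Full Algorithm: Proofs of the Main Results}\label{sec:full}

\begin{algorithm}[ht]
\caption{\textsc{ForsterTransform}$(X,c,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $Y_0\gets I$ and $\gamma\gets d$.
\While{$\gamma>\eps/2$}
\State Compute $c'$ by Algorithm~\ref{alg:sum}, and run $\textsc{Solve}(c',\gamma/(10d^3R))$.
\If{the output is a subspace $W$ with $c(W)>\dim W$} \Return $W$.
\EndIf
\If{the output is a matrix $Y$ with $\err_c(Y)\le\gamma/R$} set $Y_0\gets Y$ and $\gamma\gets\gamma/R$.
\EndIf
\EndWhile
\State \Return the transform obtained from $Y_0$ by Lemma~\ref{lem:factor}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} maintains $\err_c(Y_0)\le\gamma$ and checks every result, so its output is correct. By Propositions~\ref{prop:solve} and~\ref{prop:summary}, each iteration returns or divides $\gamma$ by $R$ with probability at least $3/4$. The expected number of iterations is therefore $O(\lceil\log(2d/\eps)/\log R\rceil)=O(L)$.

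\emph{Implementation.} Let $U_i=x_ix_i^\top/(x_i^\top Y_0x_i)$, so that $v_iv_i^\top=Y_0^{1/2}U_iY_0^{1/2}$. Preserving weighted sums of $v_iv_i^\top$ is the same as preserving weighted sums of $U_i$, and we use the latter as features. The remaining quantities are also rational:
\[
\ip{v_i}{v_j}^2=\frac{(x_i^\top Y_0x_j)^2}{(x_i^\top Y_0x_i)(x_j^\top Y_0x_j)},\qquad
\ell\Big(v_i,\sum_jw_jv_jv_j^\top\Big)=\frac{\ell\big(x_i,\sum_jw_jU_j\big)}{x_i^\top Y_0x_i}.
\]
The test $\err_c(Y)\le t$ is equivalent to
\[
(1-t)Y^{-1}\preceq\sum_ic_i\frac{x_ix_i^\top}{x_i^\top Yx_i}\preceq(1+t)Y^{-1},
\]
which symmetric Gaussian elimination decides. Membership of the points in $W$, or in the range of a matrix, is tested by applying the projection onto the orthogonal complement.

\emph{Operation count.} In one iteration, the overlaps with the anchors need $s/d=O(\log d)$ applications of Fact~\ref{fact:mm} to all the points. The checks, the $r$ trials and the stages of recombination apply Fact~\ref{fact:mm} to $d^{O(1)}R^{O(1)}$ subsets of total size $O(n)$. All other work outside \textsc{Solve} costs $O(ns)+d^{O(1)}R^{O(1)}$. The call to \textsc{Solve} has $N=d^{O(1)}R^{O(1)}$ and $\log(1/\xi)=O(L\log n)=O(LR)$. Using Fact~\ref{fact:mm} with $\delta/2$ to absorb the factor $\log d$, an iteration costs
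\[
O(nd^{1+\delta})+d^{O(1)}R^{O(1)}L
\]
in expectation. We choose $\alpha$ so small that this $R^{O(1)}$ is $O(\sqrt n)$. Including Lemma~\ref{lem:factor}, the total is $O(nd^{1+\delta}L)+d^{O(1)}\sqrt n\,L^2$. By the AM--GM inequality, the second term is at most $n+d^{O(1)}L^4$.

\emph{Bit complexity.} Every matrix $Y_0$ is the identity or an output of \textsc{Solve}. By Proposition~\ref{prop:solve}, its bit complexity is $\poly(n,b,\log(1/\eps))$, independently of the earlier iterations. Within an iteration we perform a constant number of layers of rational linear algebra, followed by Lemma~\ref{lem:recombine}. Each of these increases the bit complexity at most polynomially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Let $B=10d^4n^2\kappa^2=n^{O(1)}$ and $\gamma_j=n^{-2^j}/B$. First run Algorithm~\ref{alg:main} until the error is at most $\gamma_0$. This takes $O(1)$ iterations in expectation.

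Given error at most $\gamma_j$, use Proposition~\ref{prop:quad} in place of Algorithm~\ref{alg:sum}. The resulting $\xi$ satisfies $10d^3\xi=B\gamma_j^2=\gamma_{j+1}$, and $1/\xi$ is an integer. So with probability at least $9/10$, Proposition~\ref{prop:solve} yields a heavy subspace or error at most $\gamma_{j+1}$. As before, we check the result and repeat on failure. Once $2^j\ge L$ we have $\gamma_j\le\eps/2$, and we apply Lemma~\ref{lem:factor}. Thus the expected number of iterations is $O(\log(2L))$, and $\log(1/\xi)=O(L\log n)$ throughout.

The feature sums are now weighted sums of the outer products of the $U_i$, viewed as vectors in $\R^{d^2}$. By Fact~\ref{fact:mm} with $k=d^2$ and $\delta/2$, they cost $O(d^{2+\delta})$ per point. The rest of the accounting is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Apply Theorem~\ref{thm:main} with uniform weights and $\eps=1/(nd)$, so that $L=O(1)$. If it returns a subspace, we are done. Suppose that it returns $A$, and let $W$ be a proper subspace containing $n_W$ points. Taking the trace on $AW$ in Definition~\ref{def:forster} gives $(d/n)n_W\le(1+\eps)\dim W$. So the integer $dn_W-n\dim W$ is at most $\eps n\dim W<1$, and $W$ is not heavy.
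\end{proof}

\section{Conclusions and Open Problems}\label{sec:conc}

For datasets with many more points than dimensions, a high-precision Forster transform can be computed in strongly polynomial time at little more than the cost of reading the data. Several questions remain.

\begin{itemize}
\item Can the additive term be removed? The natural target is $nd^{\omega-1+o(1)}\,\mathrm{polylog}(n/\eps)$ operations for all $n\ge d$. We reach this bound only when $n$ exceeds a fixed power of $d$ and $L^3\le n/d^{C}$.
\item Can Theorems~\ref{thm:main} and~\ref{thm:quad} be combined into a leading term of $nd^{1+\delta}\log(2L)$?
\item Can the same bounds be achieved deterministically?
\end{itemize}

\end{document}
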